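# Minor Testing and Planar Embedding in Near-Linear Time and Sublinear Space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be an $n$-vertex graph in read-only memory and let $\mathcal C$ be any fixed minor-closed class. We decide whether $G\in\mathcal C$ in expected $O(n\log^2 n)$ time with $O(n^{3/4}\log^2 n)$ bits of working space. Within the same bounds up to logarithmic factors, we compute a planar embedding if one exists. We also solve single-source reachability in planar digraphs in expected $O(n\log^2 n)$ time with $O(n^{4/5}\log^2 n)$ bits. The algorithms never err, and the space bounds hold in the worst case. Kammer and Meintrup [ISAAC 2023] recognized outerplanar graphs in linear time with $O(n)$ bits, while the known sublinear-space algorithms for planarity and planar reachability take time polynomially larger than $n$. Our main tool is an implicit partition of a minor-free graph into connected clusters. It saves a polynomial factor in space, yet all clusters can be listed in near-linear total time.

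## 1 Introduction

A large graph can often be read but not copied. Space-efficient algorithms for this situation usually aim at $O(n)$ bits, which is enough to mark the visited vertices. With fewer bits an algorithm must recompute where it has been, and the usual methods pay for a polynomial saving in space with a polynomial loss in time. We show that on graphs with an excluded minor a polylogarithmic loss suffices. We apply this to planarity testing and, more generally, to the recognition of every minor-closed class.

**Related Work.** Kammer and Meintrup [19] added minor operations to the succinct encoding of Blelloch and Farzan [8] and used them to test outerplanarity with $O(n)$ time and bits. Later work added depth-first and breadth-first search to such encodings [11, 24]. The encodings themselves occupy $\Theta(n)$ bits.

Planarity can be tested in linear time with $\Theta(n\log n)$ bits [16]. The problem collection [1, Section 6.2] asks for fast planarity testing and embedding with $o(n\log n)$ bits, ideally $O(n)$. At the other extreme, planarity and bounded genus can be decided in logarithmic space [2, 10, 12]. These algorithms rely on Reingold's theorem [27] and have large polynomial running times. Planar directed reachability has polynomial-time algorithms with about $\sqrt n$ space [4, 17]. Without a space restriction, a fixed minor can be detected in $O(n^3)$ time [28], which Korhonen, Pilipczuk and Stamoulis improved to $n^{1+o(1)}$ [20].

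Random landmarks are a classical way to trade time for space in undirected connectivity [9], where a time-space product of $\tilde O(n^2)$ is known [21]. Closest to our data structure is the implicit decomposition of Ben-David et al. [7]. For a graph of bounded degree it stores $O(n/L)$ cluster centers, and listing all clusters takes $O(nL)$ time. Partition oracles for minor-free graphs [22] also have an overhead that is polynomial in the size of the pieces.

**Our result.** We remove this polynomial overhead on minor-free graphs of arbitrary degree. This lets us generate a path decomposition of width $O(n^{3/4})$, bag by bag, in $\tilde O(n)$ time and $\tilde O(n^{3/4})$ space. Recognition and planar embedding follow from it. To our knowledge, near-linear time with $O(n^{1-\delta})$ bits was not known for any constant $\delta>0$, even for outerplanarity. The algorithms are randomized, and we claim neither linear time nor optimality of the exponents.

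Section 2 explains the approach and states the theorems. Section 3 collects the known results we use, and Section 4 shows how to compress graphs that fit into memory. The new data structure is developed in Sections 5 and 6. Section 7 proves the main theorem, and Sections 8 and 9 treat embedding and reachability.

## 2 A sweep through a graph that does not fit into memory

We want to move through $G$ so that few processed vertices have unprocessed neighbors. The processed part can then be replaced by a small graph that behaves in the same way with respect to minors. Separator theorems show that a suitable order exists. The difficulty is to find and follow it without marking vertices.

We store about $n/L$ *landmarks*, where $L\approx n^{1/4}$. Consider the minimum spanning forest obtained by treating all landmarks as one vertex. Its trees are our *clusters*. Deleting the landmark splits a cluster into *branches*, and we choose the landmarks so that each branch has size at most $L$. The forest is never stored.

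Two facts make this representation fast. First, Prim's algorithm started at a vertex finds the landmark of that vertex *without leaving its branch*. To list a cluster we ask this question for every neighbor we meet, and we remember the answers until the cluster is finished. Each neighboring branch is then explored at most once. Second, clusters and branches are connected, so in a minor-free graph few pairs of them are adjacent. Together these facts bound the total work by $\tilde O(n)$.

Listing all clusters gives us their adjacency graph, which fits into memory. We compute the order of the sweep on this graph and list each cluster again when the sweep reaches it.

**Theorem 1.** *For every minor-closed class $\mathcal C$ there is a Las Vegas algorithm that decides whether an $n$-vertex graph belongs to $\mathcal C$ in expected $O(n\log^2 n)$ time with $O(n^{3/4}\log^2 n)$ bits.*

An embedding is larger than our memory. We output it as a stream of triples $(v,u,u')$, in arbitrary order, stating that $u'$ follows $u$ in the cyclic order around $v$.

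**Theorem 2.** *There is a Las Vegas algorithm that outputs a planar embedding of an $n$-vertex graph, or reports that none exists, in expected $O(n\log^4 n)$ time with $O(n^{3/4}\log^3 n)$ bits.*

**Theorem 3.** *There is a Las Vegas algorithm that outputs all vertices reachable from a given vertex of an $n$-vertex planar digraph in expected $O(n\log^2 n)$ time with $O(n^{4/5}\log^2 n)$ bits. No embedding is required as input.*

## 3 Preliminaries

We use a word RAM with words of $\Theta(\log n)$ bits. The input is a simple graph on $\{1,\dots,n\}$, given by read-only adjacency arrays in arbitrary order. A digraph is given by its underlying graph, with the directions recorded at both ends of each edge. Output is write-only, and stored random bits count as working space. A *Las Vegas* algorithm is always correct and always respects its space bound. We keep sets in balanced search trees and assume that $n$ exceeds a suitable constant.

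We fix an integer $h$, on which all hidden constants may depend. An algorithm *rejects* a graph if it stops and correctly reports that the graph has a $K_h$-minor.

**Sparsity.** The first part of the next lemma is due to Mader [23]. The second holds in every class of bounded expansion [26].

**Lemma 4.** *There is a constant $d$ such that every simple $K_h$-minor-free graph $P$ has at most $d|V(P)|$ edges. Moreover, for every $A\subseteq V(P)$ there are $O(|A|+1)$ distinct sets $N(v)\cap A$ with $v\in V(P)$.*

Whenever we encounter a graph that violates these bounds, we reject. In particular, we may assume that the input has $m\le dn$ edges.

**Lemma 5.** *Let $T$ be a vertex set of a planar graph $P$, and let $K$ range over the components of $P-T$. The sum of $|N(K)|$ over all $K$ with $|N(K)|\ge3$ is at most $6|T|$. At most $3|T|$ distinct two-element sets occur as $N(K)$.*

*Proof.* Let $\sigma$ be the sum. Contracting the at most $\sigma/3$ components in question gives a simple bipartite planar graph with $\sigma$ edges. Hence $\sigma\le2(|T|+\sigma/3)$. The two-element sets are the edges of a planar graph on $T$. ∎

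**Separators.** A separation $(A,B)$ of a graph covers its vertices and has no edge between $A\setminus B$ and $B\setminus A$. Its order is $|A\cap B|$. It is *balanced* if both differences contain at most two thirds of the vertices.

**Lemma 6** ([3, 25]). *Given a graph with $N$ vertices and $O(N)$ edges, one can reject or find a balanced separation of order $O(\sqrt N)$ in $O(N^{3/2})$ time. One can reject or find a balanced separation of order $O(N^{2/3})$ in $O(N)$ time. Both algorithms use $O(N)$ words.*

**Corollary 7.** *Given a graph with $q$ vertices and $O(q)$ edges, in $O(q^{3/2})$ time and $O(q)$ words one can reject or compute:*

1. *a vertex order in which every prefix has $O(\sqrt q)$ vertices with a neighbor outside the prefix;*
2. *for a given $r\ge1$, a set of $O(q/\sqrt r)$ vertices whose removal leaves components with at most $r$ vertices.*

*Proof.* Output a separator of order $O(\sqrt q)$ and recurse on the remaining components one after another. Only the separators of unfinished calls can have neighbors that have not been output. The bounds on their sizes decrease geometrically, which gives (1).

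For (2), stop the recursion at size $r$. Each vertex lies in $O(1)$ calls of size between $2^jr$ and $2^{j+1}r$. These calls therefore remove $O(q/\sqrt{2^jr})$ vertices in total, and we sum over $j\ge0$. ∎

**Boundaried graphs.** A *boundaried graph* is a pair $(P,W)$ with $W\subseteq V(P)$. A *context* for it is a graph $J$ with $V(J)\cap V(P)=W$ and $J[W]=P[W]$. Vertices outside $W$ are renamed as necessary. We call $(P,W)$ and $(R,W)$ *equivalent* if $P[W]=R[W]$ and, for every context $J$, the graphs $J\cup P$ and $J\cup R$ have the same minors on at most $h$ vertices. We use the bound of Baste, Sau and Thilikos on the size of representatives.

**Lemma 8** ([5, Section 6]). *There is a constant $c$ such that every boundaried graph $(P,W)$ without a $K_h$-minor is equivalent to one with at most $c(|W|+1)$ vertices.*

## 4 Table lookup for small boundaried graphs

We make Lemma 8 algorithmic by applying it only to pieces of constant size. The outcome plays the role that compressed certificates play for planarity [13].

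Let $(P',W')$ be a boundaried graph such that $P'$ is an induced subgraph of $P$. Suppose that the vertices of $P'-W'$ lie outside $W$ and have no neighbors outside $P'$. Replacing $(P',W')$ by an equivalent graph then preserves the equivalence class of $(P,W)$. Indeed, a context for $(P,W)$ together with the rest of $P$ is a context for $(P',W')$.

**Lemma 9.** *Given $(P,W)$ with $N$ vertices, in $O(N\log N)$ time and $O(N)$ words one can deterministically reject $P$ or compute an equivalent $(R,W)$ with $O(|W|+1)$ vertices and edges.*

*Proof.* Let $r$ be a large constant. A fixed table stores, for every boundaried graph with at most $r$ vertices, either a representative from Lemma 8 or the fact that it has a $K_h$-minor.

Suppose $N>\max(r,4c|W|)$. Compute a separation $(A,B)$ with the linear-time algorithm of Lemma 6. Recurse on $P[A]$ and $P[B]$ until every piece has at most $r$ vertices. For large $r$, a graph with $s>r$ vertices is split into two graphs with between $s/3$ and $3s/4$ vertices each, and with $s(1+O(s^{-1/3}))$ vertices together. The recursion takes $O(N\log N)$ time.

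Along every path of the recursion tree, the factors $1+O(s^{-1/3})$ multiply to $1+O(r^{-1/3})$. Hence there are $O(N/r)$ pieces, and their sizes sum to $N+O(Nr^{-1/3})$. Vertices that lie in several pieces therefore have $O(Nr^{-1/3})$ occurrences in total. These constants do not depend on $r$.

Let the boundary of a piece consist of its vertices in $W$ or in another piece. Reject if some piece has a $K_h$-minor. Otherwise replace the pieces one by one using the table. Replacements do not change edges between boundary vertices, so they leave the other pieces intact. The result is equivalent to $(P,W)$ and has at most
$$c|W|+O(cNr^{-1/3})\le N/2$$
vertices if $r$ is large enough. We repeat this while $N>\max(r,4c|W|)$. The times form a geometric series, and Lemma 4 bounds the number of edges. A $K_h$-minor found along the way implies one in $P$, by equivalence. ∎

## 5 Implicit clusters

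Fix an integer $L$ with $\log n\le L\le n^{1/4}$. The *volume* of a vertex is $\operatorname{vol}(v)=1+\deg_G(v)$, and the volume of a set is the sum over its vertices. Let $\mu=n+2m=O(n)$ be the total volume. We store the set $X$ of vertices of volume greater than $L$, so $|X|\le\mu/L$. From now on we work in $G_0=G-X$.

**Forests and searches.** Order the edges lexicographically by their endpoints and call earlier edges *lighter*. Let $Z\subseteq V(G_0)$ be a set of landmarks. Identify all landmarks, take the minimum spanning forest, and undo the identification. We call the resulting forest $F_Z$.

An edge belongs to $F_Z$ exactly if lighter edges do not connect its ends after the identification. This gives two properties.

- **(F1)** If $Z\subseteq Z'$, then $F_{Z'}\subseteq F_Z$.
- **(F2)** If $U\cap Z=\emptyset$, then the lightest edge of $G_0$ leaving $U$ belongs to $F_Z$.

A component of $G_0$ is *free* if it contains no landmark. In the other components, every tree of $F_Z$ contains exactly one landmark, which is its root. These trees are the *clusters*. The components of a cluster minus its root are its *branches*. The *name* of a branch is the unique edge of $F_Z$ that joins it to the root.

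A *search* from $u\notin Z$ starts with $U=\{u\}$ and repeatedly takes the lightest edge leaving $U$. It stops if there is no such edge or if the edge leads to a landmark. Otherwise it adds the other end to $U$. Truncated runs of Prim's algorithm are also used, for example, in [6].

A search takes $O(\operatorname{vol}(U)\log n)$ time and $O(\operatorname{vol}(U))$ words. If $u$ lies in a cluster, then by (F2) the search stays inside the branch of $u$. It finds the name of this branch and the tree path from $u$ to the root.

**Choosing the landmarks.** Random landmarks make searches short, but they need not make branches small. We therefore take a second sample and add its lowest common ancestors.

Let $s=\lceil4(\mu/L)\ln n\rceil$. A *sample* consists of $s$ independent vertices, each drawn with probability proportional to its volume, from which we discard the vertices of $X$. It is generated by sorting $s$ random integers from $\{1,\dots,\mu\}$ and scanning the degrees.

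1. Draw a sample $Z_1$.
2. Draw an independent sample $Y$. Discard its vertices in components of $G_0$ that avoid $Z_1$.
3. Sort $Y$ lexicographically by the paths from the roots in $F_{Z_1}$. This is a preorder of the forest.
4. Let $Y'$ contain the lowest common ancestor of every two consecutive vertices of $Y$ that lie in the same tree. Put $Z=Z_1\cup Y\cup Y'$.

All paths are computed by searches with respect to $Z_1$. If a search exceeds volume $L$, we *restart* the whole construction with new samples. We call the samples *good* if every search with respect to $Z_1$ and every branch of $F_Z$ has volume at most $L$. The sets $Z_1$ and $Z$ have the same free components. For good samples these also have volume at most $L$, since a search in a free component exhausts it.

**Lemma 10.** *We have $|Z|=O((n/L)\log n)$. One execution of Steps 1–4 takes expected $O(n\log^2n)$ time and $O((n/L)\log n)$ words. The samples are good with probability at least $1-2n^{-2}$.*

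*Proof.* Clearly $|Z|\le3s$. A sample misses a fixed subset of $V(G_0)$ of volume at least $x$ with probability at most $e^{-sx/\mu}$. For $x=L$ this is at most $n^{-4}$.

The order in which Prim's algorithm visits vertices from $u$ does not depend on $Z_1$. The search from $u$ reaches volume $x$ only if $Z_1$ misses the shortest prefix of this order with volume at least $x$. Thus all searches have volume at most $L$ with probability at least $1-n^{-3}$. Moreover, the expected volume of a fixed search is at most $\sum_{x\ge1}e^{-sx/\mu}\le\mu/s$.

Since $Y$ is independent of $Z_1$, searching once from every vertex of $Y$ takes expected $O(n\log n)$ time. We implement Step 3 by merge sort and keep only the paths of the two current heads in memory. A comparison is charged to the path of the element that is output. Each path is computed once per level, which gives the time bound.

Now fix $Z_1$. Because $Y$ is sorted in preorder, $Y'$ contains the lowest common ancestor of any two distinct vertices of $Y$ in the same tree. Let $K$ be a component of $F_{Z_1}-Z$ outside the free components. Suppose two distinct vertices of $Z$ have their parents in $K$. Each of them has a descendant in $Y$, possibly itself. The lowest common ancestor of these two descendants lies in both $K$ and $Y'$, a contradiction.

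So $K$ consists of all descendants of one vertex, possibly without all descendants of a second vertex. There are at most $n^2$ sets of this form, and they do not depend on $Y$. With probability at least $1-n^{-2}$, the sample $Y$ meets all those of volume greater than $L$. In that case every $K$ has volume at most $L$. By (F1), each branch of $F_Z$ is contained in some $K$. ∎

**Listing a cluster.** From now on, clusters and branches refer to $F_Z$. To list the cluster $C$ of a landmark $z$, we run a breadth-first search from $z$ in $G_0$ that enters only vertices with root $z$. This requires the root of every neighbor $u$ that we meet.

We keep a *cache*, initially empty, that maps vertices to the names of their branches. If $u$ is a landmark or is cached, we know its root. Otherwise we search from $u$, and we also stop when the lightest leaving edge leads to a cached vertex. By (F2), that vertex lies in the branch of $u$. In either case we learn the name of the branch, and we cache all vertices of the search under this name. The cache is discarded when $C$ is complete.

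For each branch we count the cached volume. If a counter or a search exceeds $L$, the samples were not good and we restart.

Apart from $C$ itself, the cache contains only vertices of branches adjacent to $C$. A single branch can be adjacent to many clusters. The next lemma shows that the total cost is nevertheless small.

**Lemma 11.** *Let $I$ be the set of pairs $(C,B)$ such that $C$ is a cluster and $B$ is a branch of another cluster with a neighbor in $C$. If $G$ has no $K_h$-minor, then*
$$\sum_{(C,B)\in I}\min\{\operatorname{vol}(B),L\}\le4d\,(L|Z|+\mu).$$

*Proof.* For $x\in\{1,\dots,L\}$, let $\mathcal B_x$ be the set of branches of volume at least $x$. Let $I_x$ be the set of pairs in $I$ whose branch belongs to $\mathcal B_x$.

Color each cluster red or blue, independently and uniformly. Contract each red cluster, contract each branch of $\mathcal B_x$ that lies in a blue cluster, and delete all other vertices. The contracted sets are disjoint and connected, so we obtain a minor with at most $|Z|+|\mathcal B_x|$ vertices.

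A pair $(C,B)\in I_x$ gives an edge of this minor if $C$ is red and the cluster of $B$ is blue. This happens with probability $1/4$, and distinct pairs give distinct edges. By Lemma 4,
$$|I_x|\le4d\,(|Z|+|\mathcal B_x|).$$
The sum in the statement equals $\sum_x|I_x|$, and $\sum_x|\mathcal B_x|\le\mu$. ∎

Let $\Gamma$ be the graph whose vertices are the clusters, with an edge between two clusters if $G$ has an edge between them. It is a minor of $G$.

**Lemma 12.** *Given $Z$, in $O(n\log^2n)$ time and $O((n/L)\log n)$ words we can restart, reject, or list all clusters and compute $\Gamma$. A restart occurs only if the samples are not good. If the listing succeeds, every cluster has volume at most $L^2$.*

*Proof.* A landmark has volume at most $L$ and hence at most $L-1$ branches. The counters therefore keep the volume of the listed part of a cluster at most $L^2$. This part has neighbors in at most $L^2$ branches. So the cache takes $O(L^3)=O(n/L)$ words.

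During one listing each vertex is cached at most once. The time is thus $O(\log n)$ times the sum of $\operatorname{vol}(z)$ and the cached volume. If $G$ has no $K_h$-minor, Lemma 11 bounds the cached volume over all listings by
$$\mu+4d\,(L|Z|+\mu)=O(n\log n).$$
Because of the counters, this holds whether or not the samples are good. We may therefore reject as soon as the bound is exceeded.

Listing a cluster also reveals its neighbors in $\Gamma$. We store these edges and reject if there are more than $d|Z|$. ∎

## 6 Coarsening a graph in sublinear space

Two tasks remain. There may be too many free components to store a vertex of each, and the clusters may have very different volumes.

**Free components.** We let each free component elect a leader by random keys, in the manner of the cycle-leader method for permuting in place [14].

Give each $v\in V(G_0)$ the *tokens* $(v,0),\dots,(v,\deg_G(v))$. A breadth-first search *touches* $(v,0)$ when it takes $v$ from its queue, and $(v,j)$ when it reads the $j$th entry of the array of $v$. Encode the tokens as distinct elements of a prime field of size $p$, where $n^2<p\le2n^2$. Let $g$ be a random polynomial of degree at most four over this field. The *key* of a token $\tau$ is $(g(\tau),\tau)$, and keys are compared lexicographically.

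For each token $\tau$ in turn, start a breadth-first search in $G_0$ from its vertex. Abandon the search if it meets a landmark, touches a token with a smaller key, or touches more than $L$ tokens. If it finishes, report the component.

**Lemma 13.** *This procedure reports exactly the free components of volume at most $L$, each once. It takes expected $O(n\log^2n)$ time and $O(L)$ additional words.*

*Proof.* A search finishes exactly if its component is free, has volume at most $L$, and has $\tau$ as its token of smallest key.

The order in which a search would touch tokens does not depend on $g$. Consider its first $j\le L$ tokens other than $\tau$, and condition on $g(\tau)=a$. The number of these tokens with a value below $a$ is a sum of 4-wise independent indicators with mean $\lambda=ja/p$. For $\lambda\ge1$, the fourth-moment inequality shows that this number is zero with probability at most $(\lambda+3\lambda^2)/\lambda^4\le4/\lambda^2$.

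Averaging over $a$, the search survives these $j$ tokens with probability $O(1/j)$. It therefore touches $O(\log n)$ tokens in expectation, each in $O(\log n)$ time. There are at most $\mu$ searches. ∎

**Parts of bounded volume.** We now combine clusters and free components into few *parts*. The treatment of small sets follows the grouping ideas of Reed and Wood [25] and the cloud partitions of Kammer and Meintrup [18]. The *quotient* of a partition has one vertex for each part, and two parts are adjacent if an edge of $G$ joins them.

**Theorem 14.** *Let $\log n\le L\le n^{1/4}$. In expected $O(n\log^2n)$ time and $O((n/L)\log n)$ words we can reject $G$ or construct:*

1. *a stored set $X$ of $O(n/L)$ vertices;*
2. *an implicit partition of $V(G)\setminus X$ into $q=O(n/L^2)$ parts of volume at most $2L^2$, whose quotient $Q$ is stored and is a minor of $G$;*
3. *a deterministic procedure that lists any requested part within the same space, such that listing every part once takes $O(n\log^2n)$ time.*

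*Proof.* Run the procedures of Lemmas 10, 12 and 13. If the last one exceeds twice the bound on its expected time, run it again with a new $g$. Afterwards $g$ stays fixed.

Count the vertices in $X$, in the clusters and in the reported components. If the total is less than $n$, some free component is too large and we restart. All restarts are caused by samples that are not good, so the expected total time is $O(n\log^2n)$.

Cut the sequence of tokens into intervals, closing an interval as soon as the components it reports have total volume at least $L^2$. Each interval that reports a component defines a part, and we store its two ends. There are $O(n/L^2)$ such parts, and they are isolated in $Q$.

We group the clusters by working on $\Gamma$ in memory. Start at an ungrouped cluster and grow a connected set of ungrouped clusters. Stop when its volume reaches $L^2$ or when it cannot be extended. Call the set *big* in the first case and *small* otherwise. Repeat until all clusters are grouped.

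There are at most $\mu/L^2$ big sets, each of volume less than $2L^2$. Each becomes a part. No two small sets are adjacent, since the earlier one could have been extended. Apply Lemma 4 to the minor in which all big and small sets are contracted. It shows that the small sets have $O(n/L^2)$ distinct neighborhoods, or else we reject.

Sort the small sets by neighborhood. Pack sets with the same neighborhood into parts of volume between $L^2$ and $2L^2$, allowing one lighter part for each neighborhood. This gives $O(n/L^2)$ parts. For each part made of clusters we store its landmarks.

To obtain $Q$ as a minor of $G$, keep one big set, small set or free component from each part and contract it. Finally, listing every part once repeats exactly the work of the successful runs of Lemmas 12 and 13. ∎

## 7 Towards recognition in sublinear space

A *path decomposition* of $G$ is a sequence of vertex sets $V_1,\dots,V_k$, called *bags*. Every edge lies within a bag, and the bags containing any given vertex form a nonempty interval. A *sweep* generates the graphs $G[V_i]$ one at a time, in increasing or decreasing order of $i$.

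**Theorem 15.** *In expected $O(n\log^2n)$ time and $O(n^{3/4}\log n)$ words we can reject $G$ or construct an implicit path decomposition with $k=O(n^{1/4})$ bags, in which every $G[V_i]$ has $O(n^{3/4})$ vertices and edges. Afterwards, a sweep in either direction is deterministic and takes $O(n\log^2n)$ time and $O(n^{3/4})$ additional words.*

*Proof.* Apply Theorem 14 with $L=\lfloor n^{1/4}\rfloor$, so that $q=O(\sqrt n)$. Compute and store $G[X]$, rejecting if it has more than $d|X|$ edges.

Order the vertices of $Q$ by Corollary 7(1), and cut the order into blocks of $\lceil\sqrt q\rceil$ parts, with a possibly shorter last block. Let $V_i$ consist of $X$, the parts of block $i$, and all earlier parts with a neighbor in block $i$ or later. Each part lies in an interval of bags. An edge between two parts lies in the bag belonging to the block of the later part. So this is a path decomposition. Each bag contains $O(\sqrt q)$ parts, and hence
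$$\operatorname{vol}(V_i\setminus X)=O(\sqrt q\,L^2)=O(n^{3/4}).$$

A sweep lists a part when it enters the current bag and keeps it until it leaves. Each part is thus listed once. We obtain $G[V_i]$ from $G[X]$ and the adjacency arrays of $V_i\setminus X$ in $O(n^{3/4}\log n)$ time. ∎

Put $W_i=V_i\cap V_{i+1}$ for $0<i<k$, and $W_0=W_k=\emptyset$. Define
$$G_{\le i}=G[V_1\cup\dots\cup V_i],\qquad G_{>i}=G[V_{i+1}\cup\dots\cup V_k].$$
These two graphs have union $G$ and intersection $G[W_i]$. We can now prove the main theorem.

*Proof of Theorem 1.* Assume that $\mathcal C$ does not contain all graphs. By the graph minor theorem [29], it is characterized by finitely many excluded minors. Let $h$ be their largest number of vertices. Then no rejected graph belongs to $\mathcal C$.

Apply Theorem 15 and sweep forward. We maintain a graph $R_i$ of size $O(|W_i|+1)$ such that $(R_i,W_i)$ is equivalent to $(G_{\le i},W_i)$. The graph $R_0$ is empty. By the replacement property from Section 4, $(R_{i-1}\cup G[V_i],W_i)$ is equivalent to $(G_{\le i},W_i)$. Lemma 9 turns it into $R_i$. If that lemma rejects, then $G_{\le i}$ has a $K_h$-minor and we reject as well.

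Each of the $O(n^{1/4})$ compressions takes $O(n^{3/4}\log n)$ time and $O(n^{3/4})$ words. The final graph $R_k$ has constant size and the same minors on at most $h$ vertices as $G$. We test it for the excluded minors by exhaustive search. ∎

## 8 Application: Planar Embedding

By Theorem 1 we may assume that $G$ is planar. We use Theorem 15 with $h=6$, so that equivalence preserves planarity in every context. A backward sweep with Lemma 9 computes graphs $R'_k,\dots,R'_1$ of size $O(n^{3/4})$ such that $(R'_i,W_i)$ is equivalent to $(G_{>i},W_i)$.

The graphs $R'_i$ and $G_{>i}$ connect the same pairs of vertices of $W_i$. To see this for nonadjacent $x,y\in W_i$, use the context that adds a new triangle joined completely to $x$ and $y$. It makes a planar graph nonplanar exactly if that graph has a path from $x$ to $y$.

**Rigid vertices.** In this section we allow loops and parallel edges. An *embedding* assigns to each vertex a cyclic order of its edge ends, such that these orders come from a plane drawing. A *rigid* vertex carries a prescribed cyclic order. An embedding is *valid* if at every rigid vertex it uses the prescribed order or its reverse.

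The standard wheel gadget reduces this condition to planarity. Place a new vertex on every edge end at a rigid vertex. If there are at least three such ends, join the new vertices by a cycle in the prescribed order. A wheel has only two embeddings, which are mirror images. So the new graph is planar exactly if a valid embedding exists, and a linear-time planar embedding algorithm finds one.

**Sketches.** Going forward, we fix the embedding of the processed vertices up to reflections and summarize it in a *sketch* $S_i$. The sketch consists of $G[W_i]$ and further rigid vertices whose neighbors all lie in $W_i$. We start with the empty sketch $S_0$ and maintain the following.

**Invariant 1 (extension invariant).** *The graph $S_i\cup G_{>i}$ has a valid embedding.*

In step $i$, put $A_i=S_{i-1}\cup G[V_i]$. Then $A_i\cup G_{>i}=S_{i-1}\cup G_{>i-1}$ has a valid embedding. With its wheel gadgets, $A_i$ is a context for $(G_{>i},W_i)$. Hence $A_i\cup R'_i$ also has a valid embedding $\Pi_i$, which we compute.

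Call the vertices of $A_i-W_i$ *inner*, and make them rigid with their orders in $\Pi_i$. We obtain $S_i$ by applying each of the following rules exhaustively, in this order.

1. Contract an edge between distinct inner vertices, merging their cyclic orders as in the drawing.
2. Delete a loop.
3. If two distinct edges are consecutive at an inner vertex and have the same other end, delete one of them.
4. Delete an inner vertex if it is isolated, or if it has degree at most two and the same neighbors as another inner vertex.

**Lemma 16.** *The sketch $S_i$ satisfies Invariant 1 and has $O(|W_i|)$ vertices and edges.*

*Proof.* Applying the rules to $\Pi_i$ gives a valid embedding of $S_i\cup R'_i$. By equivalence and the wheel gadgets, $S_i\cup G_{>i}$ has one too.

After Rule 3, read the neighbors around an inner vertex as a cyclic word with $t$ distinct letters. Letters at distinct consecutive positions differ. There is no subsequence $x,y,x,y$ with $x\ne y$, since it would give two closed curves that cross exactly once. By the Davenport–Schinzel bound of order two, the word has length at most $2t$. For $t\le2$ its length is exactly $t$, so Rule 4 leaves at most one inner vertex with each such neighborhood. Lemma 5 with $T=W_i$ gives the size bound. ∎

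**Lemma 17.** *Every valid embedding of $S_i\cup G_{>i}$ can be turned into a valid embedding of $S_{i-1}\cup G_{>i-1}$ by undoing the rules. At vertices of $G_{>i}$, this only inserts edge ends directly next to an edge that leads to an inner vertex.*

*Proof.* For each inner vertex, record whether the embedding uses its prescribed order or the reverse. If both apply, choose either. We undo the rule applications in reverse order and keep these choices.

For Rule 4, draw the deleted vertex and its edges alongside the vertex with the same neighbors. An isolated vertex is simply added. For Rule 3, draw the deleted edge alongside the surviving one, on the side required by the order at the inner vertex.

For Rule 2, let the loop be at $z$. It splits the other edge ends at $z$ into two intervals. In the drawing derived from $\Pi_i$, the loop separates these intervals. So they are joined neither by another loop nor by a path that avoids $z$. This remains true when $R'_i$ is replaced by $G_{>i}$, because both graphs avoid $z$ and connect the same pairs of $W_i$. The component of $z$ is therefore a union of two subgraphs that share only $z$, one for each interval. Both inherit embeddings, and we draw one inside the loop and the other outside.

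For Rule 1, the edge ends of each of the two original vertices form an interval at the merged vertex. We split the vertex accordingly, and both halves inherit its choice of direction.

The result is an embedding of $A_i\cup G_{>i}$ that agrees with $\Pi_i$ up to reversal at every inner vertex. In particular, it is valid at the rigid vertices of $S_{i-1}$. ∎

The graphs $R'_i$ are produced backward but needed forward. For the sketches it is the other way round. We resolve both conflicts by standard checkpointing [15].

**Lemma 18.** *Suppose a deterministic process makes $k\ge2$ steps in total time $t$ with $\sigma$ writable words. Its states can be generated in reverse order in $O((t+k\sigma)\log k)$ time with $O(\sigma\log k)$ words.*

*Proof.* To reverse an interval of steps, keep its initial state and run a copy to the middle. Recursively reverse the second half and then the first. Each level of recursion stores one state at a time and executes each step at most once. ∎

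*Proof of Theorem 2.* Apply Lemma 18 to the backward sweep. This generates $R'_1,\dots,R'_k$ in $O(n\log^3n)$ time with $O(n^{3/4}\log n)$ words. Alongside it, run a forward sweep that computes the sketches. Step $i$ takes $O(n^{3/4}\log n)$ additional time and records its rule applications in $O(n^{3/4})$ words.

Apply Lemma 18 again, now to this whole forward process. It delivers the records for $i=k,\dots,1$ in $O(n\log^4n)$ time with $O(n^{3/4}\log^2n)$ words. Starting with the empty graph $S_k\cup G_{>k}$, we apply Lemma 17 to each record. We end with an embedding of $S_0\cup G_{>0}=G$.

It remains to store the intermediate embeddings. By Lemma 17, two edges of $G_{>i}$ that are consecutive at a vertex stay consecutive in all later steps. After each step we output the triples for all new pairs of this kind.

We store only the orders at the rigid vertices of $S_i$ and at their neighbors, since all other orders have been output. In these orders we abbreviate each maximal run of edges of $G_{>i}$ by its first and last edge. This takes $O(|W_i|)$ words by Lemma 16. The changes in Lemma 17 depend only on the stored orders and the recorded rules, and they never enter a run. Each step can therefore be carried out in $O(n^{3/4}\log n)$ time. ∎

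## 9 Application: Directed Reachability

Here we combine Theorem 14 with Thorup's reachability labels, which record first and last connections to directed separator paths.

**Lemma 19** ([30, Section 2]). *For a planar digraph with $N$ vertices, in $O(N\log N)$ time and words one can assign to each vertex $v$ two sets $\operatorname{out}(v)$ and $\operatorname{in}(v)$ of $O(\log N)$ pairs, each consisting of a path identifier and a position. A vertex $u$ reaches $v\ne u$ exactly if there are $(\gamma,i)\in\operatorname{out}(u)$ and $(\gamma,j)\in\operatorname{in}(v)$ with $i\le j$.*

For any $b$ terminals, these labels give a digraph of size $O(b\log N)$ with the same reachability among the terminals. Create a node for each pair that occurs in a label of a terminal. Join the nodes with the same identifier by a directed path in order of position. Add arcs from each terminal $v$ to the nodes of $\operatorname{out}(v)$, and from the nodes of $\operatorname{in}(v)$ to $v$.

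*Proof of Theorem 3.* Apply Theorem 14 to the underlying graph with $h=5$ and $L=\lfloor n^{1/5}\rfloor$. There are $O(n^{3/5})$ parts of volume $O(n^{2/5})$. Corollary 7(2) with $r=\lceil n^{2/5}\rceil$ selects $O(n^{2/5})$ of them. Let $T$ consist of the vertices of these parts, the set $X$ and the source. Then $|T|=O(n^{4/5})$, and we store $T$.

Each component of $Q$ without the selected parts represents a vertex set of volume $O(n^{4/5})$. By loading these sets one at a time, we enumerate all components $K$ of $G-T$ in $O(n\log^2n)$ time.

We build a digraph $D$ that has the same reachability on $T$ as $G$. Start with $G[T]$. For each $K$, consider the digraph formed by the arcs with an end in $K$, with terminals $N(K)$. If $|N(K)|\le2$, determine the reachability between the terminals directly and add the corresponding arcs to $D$, omitting duplicates. Otherwise add the digraph obtained from Lemma 19.

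By Lemma 5, $D$ has size $O(|T|\log n)$. The volumes of all components sum to $O(n)$, so computing the labels takes $O(n\log n)$ time in total.

A search in $D$ finds the reachable vertices of $T$, which we output. We then enumerate the components again. In each $K$ we search from the reachable vertices of $N(K)$ and output the vertices of $K$ that are found. The total expected time is $O(n\log^2n)$, and the space is $O(n^{4/5}\log n)$ words. ∎

## References

1. D. Ajwani et al. Open problems in (hyper)graph decomposition. arXiv:2310.11812, 2023.
2. E. Allender and M. Mahajan. The complexity of planarity testing. *Inf. Comput.*, 2004.
3. N. Alon, P. Seymour and R. Thomas. A separator theorem for nonplanar graphs. *J. Amer. Math. Soc.*, 1990.
4. T. Asano, D. Kirkpatrick, K. Nakagawa and O. Watanabe. $\tilde O(\sqrt n)$-space and polynomial-time algorithm for planar directed graph reachability. MFCS 2014.
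5. J. Baste, I. Sau and D. M. Thilikos. Hitting minors on bounded treewidth graphs. IV. An optimal algorithm. *SIAM J. Comput.*, 2023. arXiv:1907.04442.
6. S. Behnezhad, L. Dhulipala, H. Esfandiari, J. Łącki, V. Mirrokni and W. Schudy. Massively parallel computation via remote memory access. SPAA 2019.
7. N. Ben-David, G. E. Blelloch, J. T. Fineman, P. B. Gibbons, Y. Gu, C. McGuffey and J. Shun. Implicit decomposition for write-efficient connectivity algorithms. IPDPS 2018.
8. G. E. Blelloch and A. Farzan. Succinct representations of separable graphs. CPM 2010.
9. A. Z. Broder, A. R. Karlin, P. Raghavan and E. Upfal. Trading space for time in undirected $s$-$t$ connectivity. *SIAM J. Comput.*, 1994.
10. S. Datta and G. Prakriya. Planarity testing revisited. arXiv:1101.2637, 2011.
11. M. Elberfeld, F. Kammer and J. Meintrup. Space-efficient depth-first search via augmented succinct graph encodings. arXiv:2504.19547, 2025.
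12. M. Elberfeld and K. Kawarabayashi. Embedding and canonizing graphs of bounded genus in logspace. STOC 2014.
13. D. Eppstein, Z. Galil, G. F. Italiano and T. H. Spencer. Separator based sparsification. I. Planarity testing and minimum spanning trees. *J. Comput. Syst. Sci.*, 1996.
14. F. E. Fich, J. I. Munro and P. V. Poblete. Permuting in place. *SIAM J. Comput.*, 1995.
15. A. Griewank. Achieving logarithmic growth of temporal and spatial complexity in reverse automatic differentiation. *Optim. Methods Softw.*, 1992.
16. J. Hopcroft and R. Tarjan. Efficient planarity testing. *J. ACM*, 1974.
17. T. Imai, K. Nakagawa, A. Pavan, N. V. Vinodchandran and O. Watanabe. An $O(n^{1/2+\epsilon})$-space and polynomial-time algorithm for directed planar reachability. CCC 2013.
18. F. Kammer and J. Meintrup. Space-efficient graph coarsening with applications to succinct planar encodings. ISAAC 2022.
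19. F. Kammer and J. Meintrup. Succinct planar encoding with minor operations. ISAAC 2023. arXiv:2301.10564.
20. T. Korhonen, M. Pilipczuk and G. Stamoulis. Minor containment and disjoint paths in almost-linear time. FOCS 2024.
21. A. Kosowski. Faster walks in graphs: a $\tilde O(n^2)$ time-space trade-off for undirected $s$-$t$ connectivity. SODA 2013.
22. A. Kumar, C. Seshadhri and A. Stolman. Random walks and forbidden minors III: $\mathrm{poly}(d\varepsilon^{-1})$-time partition oracles for minor-free graph classes. FOCS 2021.
23. W. Mader. Homomorphieeigenschaften und mittlere Kantendichte von Graphen. *Math. Ann.*, 1967.
24. J. Meintrup. Breadth-first search in succinct planar graphs. arXiv:2607.06221, 2026.
25. B. Reed and D. R. Wood. A linear-time algorithm to find a separator in a graph excluding a minor. *ACM Trans. Algorithms*, 2009.
26. F. Reidl, F. Sánchez Villaamil and K. Stavropoulos. Characterising bounded expansion by neighbourhood complexity. *European J. Combin.*, 2019.
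27. O. Reingold. Undirected connectivity in log-space. *J. ACM*, 2008.
28. N. Robertson and P. D. Seymour. Graph minors. XIII. The disjoint paths problem. *J. Combin. Theory Ser. B*, 1995.
29. N. Robertson and P. D. Seymour. Graph minors. XX. Wagner's conjecture. *J. Combin. Theory Ser. B*, 2004.
30. M. Thorup. Compact oracles for reachability and approximate distances in planar digraphs. *J. ACM*, 2004.
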